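\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{times}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\oarc}[2]{\mathopen{\rrbracket}#1,#2\mathclose{\llbracket}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
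\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{\textsc{Flips, Cut Trees, and a Short Proof\\ of the Reconstruction Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Broutin, He and Wang \cite{BHW} showed that an inhomogeneous continuum random tree can be rebuilt almost surely from its cut tree, once the latter is decorated with countably many points called traces. We give a short proof. Its main tool is a measure-preserving involution which reverses part of one branch of the tree, keeps the cut tree, and exchanges one trace with one sampled leaf. This gives both the existence and the joint law of the traces, with no passage through discrete trees. The reconstruction formula is obtained without extracting a subsequence.
\end{abstract}

\section{Introduction}

This note is about cutting a random tree at random, and about undoing the cuts. Our trees are \emph{real trees}: complete metric spaces in which any two points $y,z$ are joined by exactly one arc $\llb y,z\rrb$, this arc being a geodesic. See \cite{Evans} for background.

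The basic example is the Brownian continuum random tree (CRT). Aldous and Pitman \cite{AP98} broke it into fragments by a Poisson process of cuts. Bertoin and Miermont \cite{BeMi} encoded the genealogy of the fragments in a second real tree, the \emph{cut tree}, and proved that it is again a Brownian CRT. The same identity in law holds for stable trees \cite{Di} and for inhomogeneous continuum random trees \cite{BW}.

The \emph{reconstruction problem} is to go back from the cut tree to the original tree. Broutin and Wang \cite{BrWa} solved it in distribution for the Brownian CRT. Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} enriched the cut tree with \emph{routings} and solved it almost surely for Brownian and stable trees. Both works use self-similarity. Broutin, He and Wang \cite{BHW} then treated the \emph{inhomogeneous continuum random trees} (ICRT) of \cite{AP00}, which in general are neither self-similar nor compact. These trees have parameters $\beta\ge0$ and $\bth=(\theta_1\ge\theta_2\ge\dots\ge0)$ with
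\begin{equation}\label{eq:par}
\kappa:=\beta+\sum_i\theta_i^2<\infty,\qquad\text{and}\qquad \beta>0\ \text{ or }\ \sum_i\theta_i=\infty .
\end{equation}

The proof of their main theorem \cite[Theorem 7]{BHW} has three parts. The length of a path is found by counting the hubs (points of infinite degree) on it. The hubs of the tree are matched with those of the cut tree. Finally, points of the cut tree called \emph{traces} tell which hubs lay on which path. The last part takes most of the work, since without compactness a trace might be at infinite distance from the root. In \cite[Section 6]{BHW} the traces are built one generation at a time, by weak convergence from discrete $\mathbf p$-trees with martingale and tightness estimates. A consistency check follows, and then a second passage to the limit for independence.

We replace all of this by one observation. Take the first cut $x$ on the path between two sampled leaves $V_i$ and $V_j$, and reverse the arc from $x$ to $V_j$ together with everything attached to it. This \emph{flip} preserves the law of the tree and its cuts, because subtrees and cuts sit at independent uniform positions along the path. It does not change the cut tree, because the path is intact until $x$ is cut. And it exchanges a trace with the leaf $j$. So that trace exists and behaves like a sampled leaf. We also shorten the first part, where Kolmogorov's strong law gives almost sure convergence along the whole family of thresholds; \cite{BHW} needs a subsequence unless the $\theta_i$ are distinct.

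\medskip\noindent\textbf{What is borrowed.}
We quote two results, both of which are also quoted in \cite{BHW} and are needed to state the theorem: the sampling property of the ICRT (Theorem~\ref{thm:AP}) and the law of its cut tree (Theorem~\ref{thm:BW}). Neither concerns traces. Everything else is proved below. The three-part plan and the degree comparison of Section~\ref{sec:loc} come from \cite{BHW}. Routings, and the description of a trace as the image of one side of a cut, come from \cite{ADG,BHW}. The law of the traces in discrete trees is found in \cite{ABH,BW}. For stable trees, \cite{ADG} uses re-rooting invariance and the spinal decomposition of \cite{HPW}; the flip is an elementary substitute for these, and a relative of the prune-and-regraft moves of \cite{EW}. We know of no earlier use of it for cut trees.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:prelim} defines the ICRT, its pruning and its cut tree. Section~\ref{sec:main} states the results and deduces the reconstruction theorem. The three parts of the proof occupy Sections~\ref{sec:count}, \ref{sec:loc} and~\ref{sec:flip}.

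\section{ICRTs, pruning and cut trees}\label{sec:prelim}

\subsection{The line-breaking construction}

Fix $(\beta,\bth)$ as in \eqref{eq:par}. Take independent Poisson processes: $(U_j,U_j^*)_j$ with intensity $\beta$ on $\{(u,v):0\le v\le u\}$ and, for each $\theta_i>0$, a process $\xi_{i,1}<\xi_{i,2}<\cdots$ of rate $\theta_i$ on $\R_+$. The \emph{breakpoints} are the $U_j$ and the $\xi_{i,j}$ with $j\ge2$. We list them as $\eta_1<\eta_2<\cdots$ and put $\eta_0=0$. The \emph{joinpoint} of $U_j$ is $U_j^*$, and that of $\xi_{i,j}$ is $\xi_{i,1}$.

Start from the segment $[0,\eta_1]$ and, for $k=1,2,\dots$, attach $(\eta_k,\eta_{k+1}]$ by its left end to the joinpoint of $\eta_k$. This puts a tree metric $d$ on $\R_+$, whose completion is the ICRT $(\cT,d)$. Let $\cR(s)$ be the part of $\cT$ formed by $[0,s]$, and set
\[
\cR_k=\cR(\eta_k),\qquad V_k=\eta_{k-1},\qquad B_i=\xi_{i,1}.
\]
The $V_k$, $k\ge 1$, are leaves, and $\cR_k$ is spanned by $V_1,\dots,V_{k+1}$. For a point $y$ of a tree $T$, let $\deg(y,T)$ be the number of components of $T\setminus\{y\}$; put $\deg(y,T)=0$ if $y\notin T$. Write $\Br(T)$ for the set of points of degree at least $3$, and $\Br_\infty(T)$ for the set of hubs. Almost surely the hubs of $\cT$ are the $B_i$, and all other points have degree at most $3$.

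\begin{thm}[Aldous and Pitman \cite{AP00}; see also \cite{BR}]\label{thm:AP}
Almost surely, the empirical measure of $V_1,\dots,V_k$ converges weakly to a non-atomic probability measure $\mu$ with support $\cT$. The law of $(\cT,d,\mu,(B_i),(V_k))$, up to isometry, is unchanged if $(V_k)$ is replaced by an i.i.d.\ sample from $\mu$.
\end{thm}

We therefore use $(V_k)$ as our i.i.d.\ sample. In particular its labels are exchangeable. (The papers \cite{AP00,BW} take $\kappa=1$; the general case follows by rescaling distances and time.)

\subsection{Local times and distances}

Consider the convex increasing bijection of $\R_+$ given by
\[
\Psi(s)=\tfrac12\beta s^2+\sum_i\big(e^{-\theta_is}-1+\theta_is\big).
\]

\begin{prop}\label{prop:deg}
For each $\theta_i>0$, $\deg(B_i,\cR_k)/\Psi^{-1}(k)\to\theta_i$ in probability. There is a deterministic sequence $k_n\to\infty$ such that almost surely, for all $y\in\cT$, the limit
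\begin{equation}\label{eq:Delta}
\Delta_\cT(y):=\lim_{n\to\infty}\frac{\deg(y,\cR_{k_n})}{\Psi^{-1}(k_n)}
\end{equation}
exists; it equals $\theta_i$ if $y=B_i$, and $0$ if $y$ is not a hub.
\end{prop}

The number $\Delta_\cT(y)$ is the \emph{local time} of $y$. Put $\gamma_{\bth}(\epsilon)=\sum_i\theta_i\ind{\theta_i>\epsilon}$.

\begin{prop}\label{prop:dist}
If $\sum_i\theta_i=\infty$, then almost surely, for all $i\ne j$,
\[
d(V_i,V_j)=\lim_{\epsilon\to0}\frac{\#\{y\in\llb V_i,V_j\rrb:\Delta_\cT(y)>\epsilon\}}{\gamma_{\bth}(\epsilon)} .
\]
\end{prop}

Both propositions are proved in Section~\ref{sec:count}.

\subsection{The pruning}

Let $\cL$ be $\beta$ times the length measure of $\cT$, plus an atom of mass $\theta_i$ at each $B_i$. The tree is pruned by a Poisson process of intensity $dt\otimes\cL$, of which only the first atom at each location matters. We call such a location $x$ a \emph{cut}, and write $t_x$ for its time. Thus each hub $B_i$ is cut at an independent exponential time of rate $\theta_i$. In line-breaking coordinates, the other pairs $(t_x,x)$ form an independent Poisson process of intensity $\beta$ on $\R_+^2$. Let $\cP_t$ be the set of cuts with $t_x\le t$, and $\cP_\infty$ the set of all cuts.

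We have $\E\cL(\cR(s))\le\kappa s$. Also, $\cL$ charges every interval, by \eqref{eq:par} and the Borel--Cantelli lemma. Hence, almost surely,
\begin{equation}\label{eq:cuts}
\begin{gathered}
\text{the cuts have distinct times, each set $\cP_t\cap\cR_k$ is finite,}\\
\text{and every arc of positive length contains a cut in its interior.}
\end{gathered}
\end{equation}
No $V_k$ is a cut. For $i\ne j$, let $x_{ij}$ be the first cut on $\llb V_i,V_j\rrb$ and $\tau_{ij}$ its time; set $\tau_{ii}=\infty$. Let $m_i(t)$ be the $\mu$-mass of the component of $V_i$ in $\cT\setminus\cP_t$. It is non-increasing in $t$. By the law of large numbers, almost surely,
\begin{equation}\label{eq:freq}
m_i(t)=\lim_{n\to\infty}\tfrac1n\,\#\{k\le n:\tau_{ik}>t\}\qquad\text{for all $i$ and all rational $t\ge 0$.}
\end{equation}

\begin{lem}\label{lem:dust}
Almost surely, $m_i(t)>0$ for all $i$ and $t$.
\end{lem}

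This absence of dust is known from \cite{AP00}. We include a direct proof in Section~\ref{sec:dust}.

\subsection{The cut tree}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Define a symmetric function $\delta$ on $\N_0^2$, zero on the diagonal, by
\begin{equation}\label{eq:delta}
\delta(0,i)=\int_0^\infty m_i(t)\,dt,\qquad \delta(i,j)=\int_{\tau_{ij}}^\infty\big(m_i(t)+m_j(t)\big)\,dt\qquad(i,j\in\N).
\end{equation}

\begin{thm}[Broutin and Wang {\cite[Theorem 3.5]{BW}}]\label{thm:BW}
The arrays $(\delta(i,j))_{i,j\ge0}$ and $(d(V_{i+1},V_{j+1}))_{i,j\ge0}$ have the same law.
\end{thm}

The \emph{cut tree} $(\cC,\delta)$ is the completion of $(\N_0,\delta)$, rooted at $0$. By Theorem~\ref{thm:BW} it is an ICRT with parameters $(\beta,\bth)$. Its mass measure $\nu$ is the limit of the empirical measures of $1,\dots,k$. Its local times $\Delta_\cC$ are given by \eqref{eq:Delta}, with $\cR_k$ replaced by the tree $\cS_k$ spanned by $0,\dots,k$. We write $a\wedge a'$ for the most recent common ancestor of $a,a'\in\cC$.

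Let $c_i(t)$ be the point of $\llb0,i\rrb$ at height $\int_0^tm_i(s)\,ds$. By Lemma~\ref{lem:dust} this height is strictly increasing in $t$, and $c_i(t)\to i$ as $t\to\infty$. Since $m_i=m_j$ on $[0,\tau_{ij})$, formula \eqref{eq:delta} gives $i\wedge j=c_i(\tau_{ij})=c_j(\tau_{ij})$ for $i\ne j$. Therefore
\begin{equation}\label{eq:rays}
c_i(s)=c_j(t)\quad\Longleftrightarrow\quad s=t\le\tau_{ij}.
\end{equation}

\section{Main results on traces and reconstruction}\label{sec:main}

\subsection{Branch points of $\cC$ and cuts of $\cT$}

From now on, a \emph{subtree} is a component of $\cC\setminus\{b\}$ not containing the root, for some $b\in\Br(\cC)$; it is said to be \emph{above} $b$. For $i\ne j$ in $\N$, let $S_{ij}$ be the subtree above $i\wedge j$ that contains $j$. Subtrees are open, so each contains infinitely many integers. Hence every branch point is some $i\wedge j$, and every subtree is some $S_{ij}$.

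A \emph{direction} of $\cT$ is a pair $(y,D)$, where $y\in\bigcup_k\cR_k$ and $D$ is a component of $\cT\setminus\{y\}$. One may picture it as a point of $D$ infinitely close to $y$. Let $g_{ij}$ be the direction at $x_{ij}$ that points towards $V_j$. Then
\begin{equation}\label{eq:dict}
i\wedge j=k\wedge l\iff x_{ij}=x_{kl},\qquad\qquad S_{ij}=S_{kl}\iff g_{ij}=g_{kl}.
\end{equation}
Indeed, if $i\wedge j=k\wedge l$, then $\tau_{ij}=\tau_{kl}$ by \eqref{eq:rays}, so $x_{ij}=x_{kl}$. Conversely, suppose $x_{ij}=x_{kl}=x$. No cut on $\llb V_j,x\rrb\cup\llb x,V_l\rrb$ is earlier than $x$, so $\tau_{jl}\ge t_x$, and $i\wedge j=c_j(t_x)=c_l(t_x)=k\wedge l$. The points $j$ and $l$ lie in the same subtree above this point exactly when $\tau_{jl}>t_x$, that is, when $x\notin\llb V_j,V_l\rrb$. This proves \eqref{eq:dict}.

In particular, $\phi(i\wedge j)=x_{ij}$ defines an injective map $\phi:\Br(\cC)\to\cP_\infty$.

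\begin{prop}\label{prop:loc}
Almost surely, $\phi$ maps $\Br_\infty(\cC)$ onto $\Br_\infty(\cT)$, and $\Delta_\cT(\phi(b))=\Delta_\cC(b)$ for all $b\in\Br(\cC)$.
\end{prop}

The proof is in Section~\ref{sec:loc}.

\subsection{Traces and routings}

A \emph{collection of traces} $W=(\sigma_S)$ consists of one point $\sigma_S\in S$ in each subtree $S$. Given $W$ and $i\ne j$, the \emph{routing} for $(i,j)$ is a family of points of $\cC$ indexed by binary words. It starts with $r_0=i$ and $r_1=j$. Let $w$ be a word, possibly empty, for which $r_{w0}$ and $r_{w1}$ have been defined, and put $b_w=r_{w0}\wedge r_{w1}$. If $r_{w0}$ and $r_{w1}$ lie in subtrees $S_0$ and $S_1$ above $b_w$, set
\[
r_{wq0}=r_{wq},\qquad r_{wq1}=\sigma_{S_q}\qquad(q=0,1).
\]
The routing is \emph{well defined} if this step is possible for every $w$. In that case $\cB_W(i,j)$ denotes the set of all the $b_w$.

\begin{prop}\label{prop:route}
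Almost surely there is a unique collection of traces $\cW$ such that, for all $i\ne j$, the routing for $(i,j)$ is well defined and
\[
\cB_\cW(i,j)=\{b\in\Br(\cC):\phi(b)\in\llb V_i,V_j\rrb\}.
\]
\end{prop}

By uniqueness, $\cW$ is the collection constructed in \cite{BHW}.

\begin{prop}[Law of the traces]\label{prop:law}
Conditionally on $\cC$ and on its labelled points $0,1,2,\dots$, the traces $\sigma_S$ of $\cW$ are independent, and $\sigma_S$ has law $\nu(\,\cdot\,|\,S)$.
\end{prop}

Section~\ref{sec:flip} proves these two statements.

\subsection{The reconstruction theorem}

\begin{thm}[Almost sure reconstruction]\label{thm:main}
Suppose that $\sum_i\theta_i=\infty$, and let $\cW$ be as in Proposition~\ref{prop:route}. Almost surely, for all $i\ne j$,
\begin{equation}\label{eq:main}
d(V_i,V_j)=\lim_{\epsilon\to0}\frac1{\gamma_{\bth}(\epsilon)}\sum_{b\in\cB_\cW(i,j)}\ind{\Delta_\cC(b)>\epsilon}.
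\end{equation}
In particular, $(\cT,d,\mu)$ is a measurable function of $(\cC,\N,\cW)$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:loc} and~\ref{prop:route}, $\phi$ is a bijection from the points counted in \eqref{eq:main} to the points counted in Proposition~\ref{prop:dist}. This gives \eqref{eq:main}. By Theorem~\ref{thm:AP}, $\cT$ is the completion of $\{V_k:k\ge1\}$ and $\mu$ is the limit of the empirical measures.
\end{proof}

\subsection{Discussion}

\noindent\textbf{Comparison with the original statement.}
Theorem 7 of \cite{BHW} is \eqref{eq:main} along a particular deterministic sequence $\epsilon_k\to0$, so it is contained in Theorem~\ref{thm:main}. Proposition~\ref{prop:law} is not needed for \eqref{eq:main}. Its role, as in \cite{BHW}, is to allow reconstruction in distribution from the unlabelled cut tree. One samples the labels from $\nu$ and each trace from $\nu(\,\cdot\,|\,S)$, all independently, and applies \eqref{eq:main}. The resulting tree has the same joint law with $\cC$ as $\cT$ has.

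\medskip\noindent\textbf{Other parameters.}
The condition $\sum_i\theta_i=\infty$ of Theorem~\ref{thm:main} enters only through Proposition~\ref{prop:dist}. Propositions~\ref{prop:loc}--\ref{prop:law} hold under \eqref{eq:par} alone, so they also support the reconstruction for $\beta>0$ given in \cite[Section 3.5]{BHW}.

\section{Counting in the line-breaking construction}\label{sec:count}

\subsection{Degrees of hubs: Proof of Proposition~\ref{prop:deg}}

Let $N_i(s)=\#\{j:\xi_{i,j}\le s\}$. The number of breakpoints in $[0,s]$ is
\[
K(s)=\#\{j:U_j\le s\}+\sum_i(N_i(s)-1)_+ .
\]
The terms are independent and $(n-1)_+^2\le n(n-1)$, so $\E K(s)=\Psi(s)$ and $\Var K(s)\le\kappa s^2$. By \eqref{eq:par}, $\Psi(s)/s\to\infty$. Chebyshev's inequality now gives
\begin{equation}\label{eq:K}
K(s)/\Psi(s)\to1\quad\text{in probability as }s\to\infty .
\end{equation}
Let $0<a<1$ and $s=\Psi^{-1}(k)$. By convexity, $\Psi(as)\le ak$ and $\Psi(s/a)\ge k/a$. So $K(as)<k<K(s/a)$ with probability tending to one. Thus $\eta_k/\Psi^{-1}(k)\to1$ in probability, and almost surely along some deterministic sequence $(k_n)$. Finally, $\deg(B_i,\cR_k)$ differs from $N_i(\eta_k)$ by at most one, $N_i(s)/s\to\theta_i$ almost surely, and all other degrees are at most $3$. \qed

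\subsection{Hubs on a path: Proof of Proposition~\ref{prop:dist}}

By exchangeability we may take the path to be $\llb V_1,V_2\rrb=[0,\eta_1]$. Put
\[
\Gamma_n=\theta_1+\dots+\theta_n,\qquad L_n(s)=\sum_{i\le n}\ind{\xi_{i,1}\le s}.
\]
Then $\Gamma_n\to\infty$ and $|\E L_n(s)-s\Gamma_n|\le\kappa s^2/2$. The summands of $L_n(s)$ are independent, and the $i$th has variance at most $s\theta_i$. Moreover $\sum_i\theta_i/\Gamma_i^2<\infty$, because $\theta_i/\Gamma_i^2\le1/\Gamma_{i-1}-1/\Gamma_i$ for $i\ge2$. By Kolmogorov's strong law, almost surely $L_n(s)/\Gamma_n\to s$ for all rational $s\ge0$. By monotonicity this holds for all $s\ge0$ at once, and so for $s=\eta_1$. Now take $n=\#\{i:\theta_i>\epsilon\}$, for which $\Gamma_n=\gamma_{\bth}(\epsilon)$. \qed

\subsection{Absence of dust: Proof of Lemma~\ref{lem:dust}}\label{sec:dust}

By monotonicity we may fix $t$. Let $Q(s)$ be the number of components of $\cR(s)\setminus\cP_t$. A cut at $B_i$ adds at most $N_i(s)$ components, and any other cut adds one. Hence $\E Q(s)\le1+\kappa ts$, and by \eqref{eq:K}, $Q(s)/K(s)\to0$ in probability.

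Let $J=\{j:m_j(t)=0\}$. Given the tree and its cuts, the $V_j$ are i.i.d., so $J$ has an asymptotic density $p$, equal to the conditional probability that any given $j$ is in $J$. Almost surely, the points $V_j$ with $j\in J$ lie in distinct components of $\cT\setminus\cP_t$. So $p\le\liminf_{s\to\infty}Q(s)/K(s)=0$, and $J$ is almost surely empty. \qed

\section{Local times in the cut tree: Proof of Proposition~\ref{prop:loc}}\label{sec:loc}

If two integers $i,j$ lie in different subtrees above $b$, then $\phi(b)=x_{ij}$ separates $V_i$ from $V_j$. Thus $\deg(b,\cS_k)\le\deg(\phi(b),\cR_k)+1$ for all large $k$, and \eqref{eq:Delta} gives $\Delta_\cC(b)\le\Delta_\cT(\phi(b))$.

For each $\epsilon>0$, the injection $\phi$ therefore maps $\{\Delta_\cC>\epsilon\}$ into $\{\Delta_\cT>\epsilon\}$. Both sets have the same finite cardinality $\#\{i:\theta_i>\epsilon\}$, so it maps the first onto the second. Hence every hub of $\cT$ is reached and, by injectivity, $\Delta_\cC(b)>\epsilon$ if and only if $\Delta_\cT(\phi(b))>\epsilon$. As $\epsilon$ is arbitrary, the local times agree. \qed

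\section{The flip: Proof of Propositions~\ref{prop:route} and~\ref{prop:law}}\label{sec:flip}

\subsection{A measure-preserving involution}

Let $\omega$ denote the \emph{configuration}: the tree $\cT$ with its leaves $V_k$, its hubs $B_i$, its cuts and their times, up to isometry. Fix $i\ne j$ and write $g_{ij}=(x,D)$. The tree $D\cup\{x\}$ has both $x$ and $V_j$ as leaves. Detach it, leaving a copy of $x$ behind, and glue it back with $V_j$ placed on that copy. The end that has become free is the new leaf with label $j$. All the other labelled points and cuts of $D$ travel with it, while the cut $x$ stays behind; see Fig.~\ref{fig:flip}. We call the result $\omega'=F_{ij}(\omega)$, and mark the objects built from $\omega'$ with a prime. The first cut between $V_i'$ and $V_j'$ is still $x$, so $F_{ij}$ is an involution.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) node[below]{$V_i$} -- (5.5,0) node[below]{$V_j$};
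\node at (1.5,0) {$\times$};
\node[below] at (1.5,-0.1) {$x$};
\foreach \xx/\lab in {0.7/a, 2.3/b, 3.2/c, 4.8/d}
 {\draw (\xx,0) -- ++(-0.35,1) -- ++(0.7,0) -- cycle; \node at (\xx,0.72) {\small \lab};}
\draw[<->] (6.2,0.4) -- (7.3,0.4);
\node at (6.75,0.75) {$F_{ij}$};
\begin{scope}[xshift=8cm]
\draw[thick] (0,0) node[below]{$V'_i$} -- (5.5,0) node[below]{$V'_j$};
\node at (1.5,0) {$\times$};
\node[below] at (1.5,-0.1) {$x$};
\foreach \xx/\lab in {0.7/a, 4.7/b, 3.8/c, 2.2/d}
 {\draw (\xx,0) -- ++(-0.35,1) -- ++(0.7,0) -- cycle; \node at (\xx,0.72) {\small \lab};}
\end{scope}
\end{tikzpicture}
\caption{The flip reverses the arc between the first cut $x$ and the leaf $V_j$.}
\label{fig:flip}
\end{figure}

\begin{lem}\label{lem:inv}
The configurations $F_{ij}(\omega)$ and $\omega$ have the same law.
\end{lem}

\begin{proof}
By exchangeability take $(i,j)=(1,2)$, so that the path is $[0,\eta_1]$. Condition on all the breakpoints $U_k$ and $\xi_{k,l}$, $l\ge2$; this fixes $\eta_1$. The joinpoints are then independent, with $U_k^*$ uniform on $[0,U_k]$ and $\xi_{k,1}$ uniform on $[0,\xi_{k,2}]$. Each of these intervals contains $[0,\eta_1]$.

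Call \emph{marks} the joinpoints and the non-hub cuts that lie in $[0,\eta_1]$. Condition further on which joinpoints are marks, on the times at which the hubs are cut, on the times of the non-hub cuts in $[0,\eta_1]$, and on all joinpoints and timed cuts outside $[0,\eta_1]$. Only the positions of the marks remain random, and they are i.i.d.\ uniform on $[0,\eta_1]$. The conditioning also tells us which mark is the first cut on the path. Condition finally on its position $x$.

The flip acts on each of the other marks by the map that fixes $[0,x]$ and sends $y\in(x,\eta_1)$ to $x+\eta_1-y$. This map preserves the uniform law.
\end{proof}

For any $z\in\cT$, a direction $(y,D)$ \emph{lies in} one component of $\cT\setminus\{z\}$: this is $D$ if $z=y$, and the component of $y$ otherwise. We say that $z$ \emph{separates} two directions if they lie in different components. Let $\tau(g,h)$ be the time of the first cut that separates $g$ and $h$, or $\infty$ if there is none. For each $t$, the relation $\tau(g,h)>t$ is an equivalence relation. We identify the leaf $V_k$ with its only direction, so that $\tau(V_k,V_l)=\tau_{kl}$.

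The flip carries each direction $g$ of $\cT$ to a direction $\hat g$ of $\cT'$, and
\begin{equation}\label{eq:hat}
\hat g_{ij}=V_j',\qquad \hat V_j=g_{ij}',\qquad \hat V_k=V_k'\quad(k\ne j).
\end{equation}

\begin{lem}\label{lem:times}
For all directions $g$ and $h$, we have $\tau'(\hat g,\hat h)=\tau(g,h)$.
\end{lem}

\begin{proof}
If $g$ and $h$ lie in the same component of $\cT\setminus\{x\}$, they move rigidly with it, and the same cuts separate them before and after the flip. Otherwise $x$ separates them before and after, so both times are at most $t_x$. Any cut $z$ earlier than $x$ lies off $\llb V_i,V_j\rrb$. The flip then only rearranges the component of $\cT\setminus\{z\}$ that contains this path, so it does not change which pairs $z$ separates.
\end{proof}

\subsection{Constructing the traces}

Let $g$ be a direction such that $\{k:\tau(g,V_k)>t\}$ is infinite for every $t$. Put $c_g(t)=c_k(t)$ for any $k$ in this set; by \eqref{eq:rays} the choice does not matter. For $s<t$, the point $c_g(s)$ is an ancestor of $c_g(t)$. If $c_g(t)$ converges as $t\to\infty$, we say that $g$ \emph{has an image}, and denote the limit by $\pi(g)$. For example, $V_k$ has image $k$, by Lemma~\ref{lem:dust} and \eqref{eq:freq}. If $g$ has an image, then for $k\ne l$,
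\begin{equation}\label{eq:in}
\tau(g,V_l)>\tau_{kl}\quad\Longrightarrow\quad\pi(g)\in S_{kl}.
\end{equation}
Indeed, for $s$ strictly between these two times, $\pi(g)$ is a descendant of $c_g(s)=c_l(s)\in S_{kl}$.

\begin{lem}\label{lem:swap}
Almost surely the following hold for all $i\ne j$.
\begin{enumerate}
\item[(i)] The direction $g_{ij}$ has an image. Setting $\sigma_{S_{ij}}=\pi(g_{ij})$ defines a collection of traces $\cW$.
\item[(ii)] The flip $F_{ij}$ exchanges the point $j$ with the trace $\sigma_{S_{ij}}$. It leaves unchanged the tree $\cC$, the other labelled points and the other traces.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:inv}, every almost sure statement about $\omega$ also holds for $\omega'=F_{ij}(\omega)$. By Lemma~\ref{lem:times}, $\tau'_{kl}=\tau_{kl}$ for $k,l\ne j$. So for $k\ne j$, \eqref{eq:freq} and monotonicity give $m_k'=m_k$ almost everywhere. Hence $\delta'=\delta$ on $\N_0\setminus\{j\}$. This set is dense in both cut trees, so we may identify $\cC'$ with $\cC$, and then $c_k'=c_k$ for $k\ne j$. Write $j'\in\cC$ for the point labelled $j$ in $\cC'$.

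The definition of an image is not affected by discarding the single index $j$. Lemma~\ref{lem:times} therefore shows that $g$ has an image if and only if $\hat g$ has one, and that
\begin{equation}\label{eq:pi}
\pi(g)=\pi'(\hat g).
\end{equation}
By \eqref{eq:hat}, the direction $g_{ij}$ has an image, and
\begin{equation}\label{eq:swap}
\pi(g_{ij})=\pi'(V_j')=j',\qquad \pi'(g_{ij}')=\pi(V_j)=j.
\end{equation}
Since $\tau(g_{ij},V_j)>\tau_{ij}$, the point $\pi(g_{ij})$ lies in $S_{ij}$ by \eqref{eq:in}. It depends only on $S_{ij}$ by \eqref{eq:dict}. This proves (i).

As $j'\in S_{ij}$, we have $S'_{ij}=S_{ij}$, so \eqref{eq:swap} is the exchange claimed in (ii). Any other subtree can be written $S_{kl}=S'_{kl}$ with $k,l\ne j$, and then $g_{kl}\ne g_{ij}$. Thus $\hat g_{kl}$ is still based at the cut with time $\tau_{kl}=\tau'_{kl}$, which is $x'_{kl}$. By Lemma~\ref{lem:times}, this cut does not separate $\hat g_{kl}$ from $V_l'$. So $\hat g_{kl}=g'_{kl}$, and by \eqref{eq:pi} the trace in $S_{kl}$ is unchanged.
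\end{proof}

\subsection{Following a routing: Proof of Proposition~\ref{prop:route}}

Let $\cW$ be given by Lemma~\ref{lem:swap}, and fix $i\ne j$. The \emph{ends} of an open arc $\oarc yz$ are the direction at $y$ towards $z$ and the direction at $z$ towards $y$. The points that separate the two ends are exactly the points of the arc. Put $I_\varnothing=\oarc{V_i}{V_j}$. Given $I_w=\oarc yz$, let $x_w$ be its first cut, which exists by \eqref{eq:cuts}, and put $I_{w0}=\oarc y{x_w}$ and $I_{w1}=\oarc z{x_w}$.

We show by induction on $w$ that the ends $g,h$ of $I_w$ have images $r_{w0},r_{w1}$. This is true for the empty word. Assume it for $w$, and let $t=\tau(g,h)$ be the time of $x_w$. As $g$ and $h$ have images, we can choose $k,l$ with $\tau(g,V_k)>t$ and $\tau(h,V_l)>t$. A cut in $\cP_t$ then separates $V_k$ from $V_l$ exactly when it separates $g$ from $h$. So $x_{kl}=x_w$, and $g_{lk}$, $g_{kl}$ are the directions at $x_w$ towards $y$ and $z$ respectively. By \eqref{eq:in}, $r_{w0}\in S_{lk}$ and $r_{w1}\in S_{kl}$. The routing step at $w$ is therefore possible, and
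\[
b_w=k\wedge l,\qquad\phi(b_w)=x_w,\qquad r_{w01}=\pi(g_{lk}),\qquad r_{w11}=\pi(g_{kl}).
\]
The ends of $I_{w0}$ are $g,g_{lk}$ and those of $I_{w1}$ are $h,g_{kl}$, so the induction is complete.

Every cut $x$ on $\llb V_i,V_j\rrb$ is some $x_w$. Otherwise $x$ would belong to an infinite nested sequence of arcs $I_w$, whose first cuts would be distinct and earlier than $x$, contrary to \eqref{eq:cuts}. Hence $\phi(\cB_\cW(i,j))=\cP_\infty\cap\llb V_i,V_j\rrb$. Since $\phi$ is injective, $\cW$ has the required property.

For uniqueness, let $S=S_{ij}$ and $l\in S\cap\N$. In a well-defined routing for $(i,l)$, the points $b_\varnothing$ and $b_{0w}$ lie outside $S$, while the $b_{1w}$ are descendants of $b_1=l\wedge\sigma_S\in S$. So $l\wedge\sigma_S$ is the lowest point of $\cB_W(i,l)\cap S$. If two collections with the required property have traces $\sigma$ and $\tilde\sigma$ in $S$, then $l\wedge\sigma=l\wedge\tilde\sigma$ for all $l\in S\cap\N$. Letting $l$ approach $\sigma$, and then $\tilde\sigma$, gives $\sigma=\sigma\wedge\tilde\sigma=\tilde\sigma$. \qed

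\medskip
This completes the proof of Theorem~\ref{thm:main}.

\subsection{The law of the traces: Proof of Proposition~\ref{prop:law}}

Fix $i\ne l$, and write $S=S_{il}$ and $\sigma=\sigma_S$. For $n\ge\max(i,l)$, let $\cG_n$ be generated by the variables
\[
\delta(p,q)\qquad\text{and}\qquad\ind{S_{pq}\ne S}\,\delta(\sigma_{S_{pq}},k),
\]
with all indices at most $n$. The $\sigma$-field $\cG$ generated by all the $\cG_n$ describes the labelled cut tree and every trace except $\sigma$. Let $Z$ be bounded and $\cG_n$-measurable. For $a\in\cC$, let $f(a)$ be a bounded continuous function of $(\delta(a,1),\dots,\delta(a,n))$.

Let $j>n$. On the event $\{j\in S\}$ we have $S_{ij}=S$. By Lemma~\ref{lem:swap}, $F_{ij}$ maps this event into itself, and hence preserves it, being an involution. On this event it also fixes $Z$ and exchanges $f(\sigma)$ with $f(j)$. Lemma~\ref{lem:inv} gives
\[
\E\big[Z\,\ind{j\in S}\,f(\sigma)\big]=\E\big[Z\,\ind{j\in S}\,f(j)\big].
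\]
Average over $j=n+1,\dots,N$ and let $N\to\infty$. The empirical measures converge weakly to $\nu$, and the boundary of $S$ is a single point, which is $\nu$-null. By bounded convergence,
\[
\E\big[Z\,\nu(S)\,f(\sigma)\big]=\E\Big[Z\int_Sf\,d\nu\Big].
\]
For a given $f$ we may take $n$ as large as we like, so this holds for all bounded $\cG$-measurable $Z$. Now $\nu(S)$ is positive and $\cG$-measurable, and a point of $\cC$ is determined by its distances to $\N$. So the conditional law of $\sigma$ given $\cG$ is $\nu(\,\cdot\,|\,S)$. This law depends only on the labelled cut tree. Given that tree, each trace is therefore independent of the family of all the others, and so the traces are mutually independent. \qed

\end{document}
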